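\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\tx}{\tilde x}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Div}{\operatorname{div}}

\title{Multi-dimensional stability and instability of small Lax shocks\\ in hyperbolic--elliptic coupled systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
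We consider small planar Lax shocks of conservation laws coupled to an elliptic equation for a radiative flux in $\R^d$, $d\ge2$. Nguyen proved their nonlinear stability under an Evans function condition, with a loss in the decay rate when $d=2$. We prove that shocks of an extreme family, in particular scalar shocks, are nonlinearly stable with no spectral assumption and no hypothesis on branch points. Perturbations decay in $L^\ell$ like $t^{-\frac{d-1}2(1-1/\ell)}$ for all $2\le\ell\le\infty$ and $d\ge2$, and these exponents are optimal in the class considered. The result does not extend to all families: we give a system with the same structure that has unstable intermediate shocks of arbitrarily small amplitude. The main energy estimate also yields linear stability of weak shocks of the radiative Euler equations in every dimension.
\end{abstract}

\section{Introduction}

This paper concerns planar shock waves of the system
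\begin{equation}\label{sys}
u_t+\sum_{j=1}^d f_j(u)_{x_j}+L\Div q=0,\qquad -\nabla\Div q+q+\nabla g(u)=0 .
\end{equation}
Here $x=(x_1,\tx)\in\R^d$ with $d\ge2$, $u\in\R^n$, $q\in\R^d$, the vector $L\in\R^n$ is fixed, and the fluxes $f_j$ and the scalar function $g$ are smooth. Such systems describe a radiating gas. The standard examples are Hamer's model, with $n=1$, and the Euler equations with a radiative heat flux. Setting $\cK=(1-\Delta)^{-1}$ and $\Lambda=1-\cK$, we have $q=-\nabla\cK g(u)$, and \eqref{sys} becomes
\begin{equation}\label{nonlocal}
u_t+\sum_jf_j(u)_{x_j}+L\Lambda g(u)=0 .
\end{equation}

Shock profiles were constructed by Kawashima and Nishibata \cite{KN} and by Lattanzio, Mascia and Serre \cite{LMS}, among others. Their one-dimensional stability is studied in \cite{KN,LMNPZ,NPZ}, and recently in \cite{CE} for the radiative Euler equations. For perturbations in $\R^d$, the only result we know is the theorem of Nguyen \cite{N}, which assumes spectral stability. Our purpose is to remove that assumption for extreme shocks, and to show that it cannot be removed in general.

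\subsection{Shock profiles}
Fix a state $u_*$. Let $\lambda_p(u)$ be the $p$-th eigenvalue of $df_1(u)$, in increasing order, and let $r$ be a corresponding eigenvector at $u_*$. We assume:

\medskip
{\bf (S)} At $u_*$ the eigenvalue $\lambda_p$ is simple, $\nabla\lambda_p\cdot r\ne0$, and $L\,dg\,r\neq0$.
\medskip

\noindent A Lax $p$-shock is a triple $(u_-,u_+,\sigma)$ with $[f_1]=\sigma[u]$ and $\lambda_p(u_+)<\sigma<\lambda_p(u_-)$. We measure its size by
\[
\eps:=|u_+-u_*|+|u_--u_*| ,
\]
and call it \emph{extreme} if $p=1$ or $p=n$. Under (S) and (A1) below, each shock with small $\eps$ has a profile $(U,Q)(x_1-\sigma t)$, with $Q=(Q^1,0)$ and $(U,Q)(\pm\infty)=(u_\pm,0)$. It is unique up to translation; see \cite{LMS} and Lemma \ref{profile}. We work in a frame in which the profile is at rest.

\subsection{Structural assumptions}
We use the two structural assumptions of \cite{N}, imposed at the reference state.

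\medskip
{\bf (A1)} Near $u_*$ there is a smooth, symmetric, positive definite $A_0(u)$ such that each $A_0df_j$ is symmetric and $A_0L\,dg$ is positive semi-definite.

\medskip
{\bf (A2)} For $k\in\R^d\setminus\{0\}$, no eigenvector of $\sum_jk_jdf_j(u_*)$ lies in the kernel of $L\,dg(u_*)$.
\medskip

\noindent Since $L\,dg$ has rank one, (A2) is restrictive. It holds for scalar equations with $Lg'>0$ and for the systems of Section \ref{s:unst}, but not for the Euler equations when $d\ge2$. For linear stability we replace it by M\'etivier's convexity condition \cite{M}, in the following form.

\medskip
{\bf (C)} For $\xi=(\xi_2,\dots,\xi_d)\ne0$, the vector $r$ is not an eigenvector of $\sum_{j\ge2}\xi_jdf_j(u_*)$.

\subsection{The Evans function condition}
Besides (A1) and (A2), the theorem of \cite{N} assumes constant multiplicity of the characteristics (H1), a regular structure of their branch points (H2), a nondegenerate singular point of the profile (S3), and a uniform Evans condition (D). For perturbations small in $L^1\cap H^s$, with $s\ge[\frac{d-1}2]+5$, it gives decay in $L^\ell$ at the rate $t^{-\frac{d-1}2(1-1/\ell)}$, up to a small positive power of $t$ when $d=2$. Condition (D) is not verified there. It includes the uniform Lopatinski condition, so it fails for $n=1$: the determinant $\lambda[u]+i\sum_{j\ge2}\xi_j[f_j]$ then vanishes at an imaginary $\lambda$.

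More is known for other regularizations. Small extreme shocks satisfying (C) are uniformly stable in the inviscid sense \cite{M}, and spectrally stable for Laplacian viscosity \cite{FS}. For non-extreme small shocks the Lopatinski determinant may have imaginary zeros \cite{FS2}. Very recently, Huang and Xu \cite{HX} proved, with no spectral assumption, that weak Navier--Stokes--Fourier shocks in $\R^3$ are stable under perturbations in $H^3\cap\dot H^{-1}$, with decay rate $t^{-1/4}$.

\subsection{Main results}

\begin{theorem}\label{main}
Let $d\ge2$ and let $s\ge[\frac{d-1}2]+3$ be an integer. Assume (S), (A1), (A2) and $p\in\{1,n\}$. There is $\eps_0>0$ such that, for each Lax $p$-shock with $\eps\le\eps_0$, there are $\delta_0,C>0$ with the following property. If $E_0:=\|\tilde u_0-U\|_{L^1\cap H^s}\le\delta_0$, then the solution $(\tilde u,\tilde q)$ of \eqref{sys} with data $\tilde u_0$ is global, and for $2\le\ell\le\infty$,
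\begin{align*}
\|\tilde u(t)-U\|_{L^\ell}+\|\tilde q(t)-Q\|_{W^{1,\ell}}&\le CE_0(1+t)^{-\frac{d-1}2(1-\frac1\ell)},\\
\|\tilde u(t)-U\|_{H^s}+\|\tilde q(t)-Q\|_{H^{s+1}}&\le CE_0(1+t)^{-\frac{d-1}4}.
\end{align*}
\end{theorem}

Thus none of (D), (H1), (H2), (S3) is assumed, there is no loss for $d=2$, and the data need two fewer derivatives. The exponents for $\tilde u$ are attained in Hamer's model (Remark \ref{sharp}). We do not claim that they are optimal for each system with $n\ge2$.

Let $\cL$ be the linearization of \eqref{nonlocal} about $U$, and $\cL_\xi$ its Fourier transform in $\tx$. The next result does not use (A2).

\begin{theorem}\label{lin}
Assume (S), (A1), (C) and $p\in\{1,n\}$. There are $\eps_0,C>0$ such that for every Lax $p$-shock with $\eps\le\eps_0$,
\[
\|e^{t\cL}f\|_{\dot H^{-1}}\le C\|f\|_{\dot H^{-1}}\qquad(t\ge0,\ f\in L^2\cap\dot H^{-1}).
\]
Moreover, no $\cL_\xi$ has an $L^2$ eigenvalue with positive real part.
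\end{theorem}

This applies to the radiative Euler equations of an ideal polytropic gas. There $u=(\rho,\rho v,E)$, $L=(0,0,1)^\top$, and $g=\theta^4$ with $\theta$ the temperature. For $A_0$ take the Hessian of minus the entropy density, so that $A_0L=\nabla_u(-1/\theta)$ is a positive multiple of $\nabla_ug$. The acoustic families satisfy (S) and (C). We make no nonlinear claim for this system.

One would like Theorem \ref{main} to hold for all $p$. That statement is false.

\begin{theorem}\label{unst}
There is a system \eqref{sys} with $d=2$ and $n=5$ that satisfies (A1), (A2), and (S) with $p=3$, and that has Lax $3$-shocks of every sufficiently small amplitude with the following properties.
\begin{enumerate}
\item[(i)] For all small $\xi>0$, $\cL_\xi$ has an $L^2$ eigenvalue with positive real part.
\item[(ii)] No bound $\sup_{t\ge0}\|\tilde u(t)-U\|_{L^2}\le CE_0$ holds for all data with small $E_0$.
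\end{enumerate}
\end{theorem}

Here $s\ge3$ is fixed, and the smallness of the amplitude may depend on it. The example satisfies (H1) and (H2). So for intermediate shocks a hypothesis such as (D) is really needed, and we do not improve on \cite{N} for those that satisfy it.

The proofs of stability are carried out on the adjoint equation $w_t=\cL_\xi^*w$. For $n\ge2$ we use a weighted $\dot H^1$ energy, with a weight of the kind introduced by Goodman \cite{G}. Its dual is an $\dot H^{-1}$ norm, and such a norm is also the basis of \cite{HX}. The difficulty, identified there, is that compression has the wrong sign for transverse derivatives. Huang and Xu overcome it with a curl term particular to gas dynamics. We instead add $\cL_\xi^*w$ to the energy, after which (C) controls the bad terms for a general system. For $n=1$, where (C) fails, we use a Bernstein argument; see \cite{CDV} for this technique for nonlocal operators. The nonlinear iteration follows \cite{Z,N}, with an additional norm that removes the loss for $d=2$.

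Section \ref{s:prof} describes the profile and the hyperbolic symbol. Section \ref{s:adj} contains the adjoint estimate and the proof of Theorem \ref{lin}. Sections \ref{s:sol}--\ref{s:nl} prove Theorem \ref{main}, and Section \ref{s:unst} proves Theorem \ref{unst}.

\section{The profile and the linearized operator}\label{s:prof}

Assume (S) and (A1). Near $u_*$ the linear forms $v\mapsto v\cdot A_0L$ and $v\mapsto dg\,v$ are nonzero and their product is nonnegative. Hence
\begin{equation}\label{kappa}
A_0L=\kappa\,dg^\top\quad\text{with a smooth }\kappa>0 .
\end{equation}
After a linear change of $u$ we may assume $A_0(u_*)=I$ and $|r|=1$. Then $r$ is also a left eigenvector, and $(r\cdot L)(dg\,r)>0$ at $u_*$. Until Section \ref{s:sol}, the constants $c,C>0$ do not depend on the shock.

\subsection{Profile estimates}
The reduction to a scalar equation in the next proof is due to \cite{LMS}. We include the argument because we need uniform bounds.

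\begin{lemma}\label{profile}
Fix $N\ge2$. For small $\eps$ there is a profile of class $C^N$. The function $\varrho:=|g(U)'|$ is positive and decays exponentially, and
\begin{gather*}
|U-u_*|+\int\varrho\le C\eps,\qquad \varrho\le C\eps^2,\qquad |\varrho'|+|U''|\le C\eps\varrho,\\
|U^{(j)}|\le C\varrho\quad(1\le j\le N),\qquad \lambda_p(U)'\le-c\varrho .
\end{gather*}
\end{lemma}

\begin{proof}
Let $\pi=(\sigma,e)$ with $e=f_1(u_-)-\sigma u_-$, and let $\pi_*$ be its value for $u_-=u_*$, $\sigma=\lambda_p(u_*)$. The profile equations are
\[
f_1(U)-\sigma U+LQ^1=e,\qquad g(U)=z,\qquad -(Q^1)''+Q^1+z'=0 .
\]
The Jacobian of the first two with respect to $(U,Q^1)$ is
\begin{equation}\label{border}
\begin{pmatrix}df_1-\sigma&L\\ dg&0\end{pmatrix}.
\end{equation}
It is invertible at the reference state, because $\lambda_p$ is simple and $(r\cdot L)(dg\,r)\neq0$. So $U=\gamma(z,\pi)$ and $Q^1=-F(z,\pi)$ with smooth $\gamma,F$, and
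\begin{equation}\label{gamma}
(df_1(\gamma)-\sigma)\gamma_z=LF_z,\qquad dg(\gamma)\gamma_z=1 .
\end{equation}
At the reference state $F=F_z=0$ and $\gamma_z=r/(dg\,r)$. Differentiating \eqref{gamma} and multiplying by $r$ gives there
\[
F_{zz}=\frac{\partial_z\lambda_p(\gamma)}{(r\cdot L)(dg\,r)}\ne0 .
\]
Thus $F$ has the simple zeros $z_\pm=g(u_\pm)$. Between them $F=O(\eps^2)$ and $F_z=O(\eps)$.

It remains to solve $F(z)''+z'=F(z)$. Consider the auxiliary system $\dot z=h$, $\dot h=-h+FF_z$, $\dot\pi=0$ near $(g(u_*),0,\pi_*)$. Its linearization has the simple eigenvalue $-1$ and the kernel $\{h=0\}$. So it has a center manifold $h=\Psi(z,\pi)$ of class $C^{N+2}$, tangent to $\{h=0\}$ \cite{Carr}. Invariance means $\Psi(1+\Psi_z)=FF_z$. Let $z$ be the heteroclinic solution of
\[
z'=F/(1+\Psi_z)
\]
between $z_-$ and $z_+$. Then $F(z)'=\Psi$, so $F(z)''+z'=(1+\Psi_z)z'=F$, as required.

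The sign of $z'$ is opposite to that of $F_{zz}$, so $\lambda_p(U)'\le-c|z'|$. By the Lax inequalities the orbit therefore runs from $u_-$ to $u_+$. The other bounds follow by differentiating the scalar equation.
\end{proof}

We take $N=s+4$, and translate the profile so that $\lambda_p(U)-\sigma$ has its only zero at $x_1=0$. By a Galilean change of frame we may assume that $\sigma=0$ and $r\cdot df_j(u_*)r=0$ for $j\ge2$. Put
\[
A_j=df_j(U),\quad B=dg(U),\quad A_1^*=df_1(u_*)-\lambda_p(u_*),\quad A_j^*=df_j(u_*)\ \ (j\ge2).
\]
The $A_j^*$ are symmetric, $A_1^*r=0$, and $A_j=A_j^*+O(\eps)$. We write $k=(k_1,\xi)$ for the full frequency, $A^*(k)=\sum_jk_jA_j^*$, and $A^\xi=\sum_{j\ge2}\xi_jA_j$. The symbol of $\Lambda$ is $\Lambda(k)=|k|^2\ip k^{-2}$, where $\ip k^2=1+|k|^2$.

\subsection{Consequences of (A2)}
Part (ii) below is an explicit case of the Shizuta--Kawashima lemma \cite{SK}.

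\begin{lemma}\label{alg}
Assume (A2). Then $A^*(k)$ has simple eigenvalues for $k\neq0$, and:
\begin{enumerate}
\item[(i)] if $n\ge2$ and $p\in\{1,n\}$, then (C) holds;
\item[(ii)] there is a Hermitian symbol $J(k)$, with $|J(k)|\le C\ip k^{-1}\Lambda(k)^{1/2}$, such that
\[
2\re\big(iJ(k)A^*(k)v\cdot\bar v\big)\le\Lambda(k)\big(|L\cdot v|^2-c|v|^2\big)\qquad(v\in\mathbb C^n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
An eigenspace of dimension two or more would contain a nonzero vector of $\ker dg(u_*)$. So the eigenvalues are simple.

If (C) fails at $\xi$, then $r$ is an eigenvector of $A^*(\cos\vartheta,\xi\sin\vartheta)$ for every $\vartheta$. Its eigenvalue is continuous and simple, so it keeps its place in the ordered list of eigenvalues. But the smallest eigenvalue at $\vartheta=0$ corresponds to the largest at $\vartheta=\pi$, and conversely. This proves (i).

For $|k|=1$ let $a_i,\Pi_i$ be the eigenvalues and eigenprojections of $A^*(k)$. The matrix
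\[
\Omega(k)=\sum_{i\ne j}\frac{\Pi_iLL^\top\Pi_j}{a_i-a_j}
\]
is real and skew. By \eqref{kappa} and (A2), $LL^\top+[\Omega,A^*]=\sum_i|\Pi_iL|^2\Pi_i\ge c$. Take $J(k)=i|k|\ip k^{-2}\Omega(k/|k|)$.
\end{proof}

\subsection{The adjoint operator}
For fixed $\xi$ we write $x$ for $x_1$, and $\ip{\cdot,\cdot}$, $\|\cdot\|$ for the inner product and norm of $L^2(\R)$. The operators $\cK$, $\Lambda$, $J$ act at that $\xi$, and $H^m_\xi$ is $H^m(\R)$ with the Fourier weight $\ip k^m$. Then
\[
\cL_\xi u=-(A_1u)'-iA^\xi u-L\Lambda(Bu),\qquad
\cL_\xi^*w=A_1^\top w'+i(A^\xi)^\top w-B^\top\Lambda(L^\top w).
\]
Both are bounded perturbations of symmetrizable hyperbolic operators. They generate $C_0$ semigroups on $H^m(\R)$ for $0\le m\le s$.

The operator $\cK$ is convolution with $K_\xi(x)=e^{-\ip\xi|x|}/(2\ip\xi)$, which has mass $\ip\xi^{-2}$. Put
\[
\mu_\xi=|\xi|^2\ip\xi^{-2},\qquad \Gamma(y)(x)=\int K_\xi(x-x')|y(x)-y(x')|^2\,dx' .
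\]
Expanding the square gives
\begin{equation}\label{carre}
2\re(\bar y\Lambda y)=\Gamma(y)+2\mu_\xi|y|^2+(\ip\xi^{-2}-\cK)|y|^2 .
\end{equation}
We also have
\begin{equation}\label{Lam}
\ip\xi^{-2}-\cK=-\ip\xi^{-2}\cK\partial_x^2,\qquad \Lambda=\mu_\xi-\ip\xi^{-2}\cK\partial_x^2 .
\end{equation}
Integrating \eqref{carre} against a positive function $\beta$, and using $K_\xi\le K_0$, we obtain
\begin{equation}\label{pos}
\re\ip{\Lambda y,\beta y}\ge(\inf\beta)\|\Lambda^{1/2}y\|^2-\tfrac12\int(K_0*|\beta''|)\,|y|^2 .
\end{equation}

\section{Energy estimates for the adjoint equation}\label{s:adj}

In this section we assume (S), (A1), (C) and $p\in\{1,n\}$. Reflecting $x_1$ if necessary, we take $p=1$. Then $A_1^*$ is positive definite on $r^\perp$. Write $\phi=\phi^\parallel r+\phi^\perp$ for the orthogonal decomposition, and set
\[
[\phi]^2=\int\varrho|\phi|^2,\qquad \|w\|_V^2=\|w'\|^2+|\xi|^2\|w\|^2 .
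\]
Note that $\|\cL_\xi^*w\|\le C\|w\|_V$. Let $H=A_0(U)^{-1}$. The matrices $HA_j^\top$ are symmetric, and $BH=\kappa^{-1}L^\top$ by \eqref{kappa}. For a constant $M\geq1$ define
\[
\omega(x)=\exp\Big(M\int_{-\infty}^x\varrho\Big),\qquad T_1w=w',\quad T_2w=|\xi|w,\quad T_3w=\cL_\xi^*w,
\]
and the Hermitian form
\[
\cE_0(v,w)=\sum_{j=1}^3\ip{\omega HT_jv,T_jw}.
\]
When $M\eps$ is small, $1\le\omega\le2$ and $\cE_0(w,w)$ is equivalent to $\|w\|_V^2$, uniformly in $\xi$. We abbreviate $\phi_j=T_jw$.

\begin{proposition}\label{key}
If $M$ is large and then $\eps$ is small, then for all $\xi$ and all $w\in H^2(\R)$,
\[
\re\cE_0(\cL_\xi^*w,w)\le-c\sum_{j=1}^3\Big(\|\Lambda^{1/2}L^\top\phi_j\|^2+[\phi_j]^2\Big).
\]
\end{proposition}

\begin{proof}
In this proof $c$ and $C$ are independent of $M$. Put
\[
y=L^\top w,\qquad D_0=\sum_j\|\Lambda^{1/2}L^\top\phi_j\|^2,\qquad P=\sum_j[\phi_j^\perp]^2 .
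\]
Since $\varrho\le C\eps^2$ and $\Lambda(k)\le|k|^2$,
\begin{equation}\label{Ly}
[\Lambda y]^2\le C\eps^2D_0 .
\end{equation}

\emph{Step 1: a weighted inequality.} For $\phi\in H^1$, symmetry gives
\[
\re\ip{\cL_\xi^*\phi,\omega H\phi}=-\tfrac12\ip{(\omega HA_1^\top)'\phi,\phi}-\re\ip{\Lambda L^\top\phi,\beta L^\top\phi},\qquad\beta=\omega/\kappa(U).
\]
By Lemma \ref{profile}, $|\beta''|\le CM\eps\varrho$ and $K_0*\varrho\le C\varrho$. Also $\omega'=M\varrho\omega$ and $HA_1^\top=A_1^*+O(\eps)$. With \eqref{pos} this yields
\begin{equation}\label{basic}
\re\ip{\cL_\xi^*\phi,\omega H\phi}\le-c\|\Lambda^{1/2}L^\top\phi\|^2-cM[\phi^\perp]^2+CM\eps[\phi]^2-\tfrac12\ip{\omega(HA_1^\top)'\phi,\phi}.
\end{equation}
The operators $T_2$ and $T_3$ commute with $\cL_\xi^*$. For $\phi=\phi_2,\phi_3$ we bound the last term of \eqref{basic} by $C[\phi]^2$.

\emph{Step 2: the normal derivative.} We have
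\begin{equation}\label{comm}
T_1\cL_\xi^*w=\cL_\xi^*\phi_1+(A_1')^\top\phi_1+R,\qquad |R|\le C\varrho\,(|\phi_2|+|\Lambda y|).
\end{equation}
The second term combines with the last term of \eqref{basic} to give the form with matrix
\[
\tfrac12\omega\big(H(A_1')^\top-H'A_1^\top\big).
\]
This matrix is $O(\varrho)$. Since $H=I+O(\eps)$ and $A_1^\top r=O(\eps)$, its $(r,r)$ entry is
\[
\tfrac12\omega\,r\cdot A_1'r+O(\eps\varrho)=\tfrac12\omega\,\lambda_1(U)'+O(\eps\varrho)\le-c\varrho .
\]
So the form is at most $-c[\phi_1^\parallel]^2+C[\phi_1^\perp]^2$. The term $R$ contributes at most $C[\phi_1]([\phi_2]+[\Lambda y])$. Summing over $j$, and using \eqref{Ly} and Young's inequality, we find for small $M\eps$
\begin{equation}\label{sum}
\re\cE_0(\cL_\xi^*w,w)\le-cD_0-(cM-C)P-c[\phi_1^\parallel]^2+C\big([\phi_2^\parallel]^2+[\phi_3^\parallel]^2\big).
\end{equation}

\emph{Step 3: the two remaining terms.} They are controlled by the definition of $\phi_3$, which reads
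\[
\phi_3=A_1^*\phi_1+iA^*(0,\xi/|\xi|)\phi_2+O\big(\eps|\phi_1|+\eps|\phi_2|+|\Lambda y|\big).
\]
(If $\xi=0$, then $\phi_2=0$.) Recall that $A_1^*r=0$ and that $A^*(0,\xi/|\xi|)r$ is orthogonal to $r$. By (C), the length of this vector is at least $c$. Hence the $r^\perp$ component of the identity bounds $\phi_2^\parallel$, and the $r$ component bounds $\phi_3^\parallel$:
\[
|\phi_2^\parallel|+|\phi_3^\parallel|\le C\Big(\sum_j|\phi_j^\perp|+\eps|\phi_1^\parallel|+|\Lambda y|\Big).
\]
It follows that
\[
[\phi_2^\parallel]^2+[\phi_3^\parallel]^2\le C\big(P+\eps^2[\phi_1^\parallel]^2+\eps^2D_0\big).
\]
Insert this in \eqref{sum}, and choose $M$ large and then $\eps$ small. The same inequality lets us include $[\phi_2^\parallel]^2+[\phi_3^\parallel]^2$ in the dissipation.
\end{proof}

From now on $M$ is fixed.

\begin{proof}[Proof of Theorem \ref{lin}]
By Proposition \ref{key} and density, $\|e^{t\cL_\xi^*}w\|_V\le C\|w\|_V$ for $w\in H^1$. Duality and Plancherel's theorem in $\xi$ give the $\dot H^{-1}$ bound. If $\cL_\xi u=\lambda u$ with $u\in L^2$ and $\re\lambda>0$, then
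\[
|\lambda e^{\lambda t}\ip{u,w}|=|\ip{u,\cL_\xi^*e^{t\cL_\xi^*}w}|\le C\|u\|\,\|w\|_V
\]
for all $t\geq0$ and $w\in H^1$. So $u=0$.
\end{proof}

Under (A2) all components are dissipated. For a small constant $\delta>0$ put
\[
\cE(v,w)=\cE_0(v,w)+\delta\sum_j\ip{JT_jv,T_jw},\qquad D(w)=\sum_j\Big(\|\Lambda^{1/2}\phi_j\|^2+[\phi_j]^2\Big).
\]
Then $\cE(w):=\cE(w,w)$ is still equivalent to $\|w\|_V^2$.

\begin{proposition}\label{full}
Assume also (A2). For small $\delta$ and $\eps$,
\begin{align}
\re\cE(\cL_\xi^*w,w)&\le-cD(w)&&(w\in H^2),\label{diss}\\
|\cE(h,w)|&\le C\|h\|_{H^1}D(w)^{1/2}&&(h,w\in H^1,\ |\xi|\le1).\label{bil}
\end{align}
\end{proposition}

\begin{proof}
We use $\|J\phi\|_{H^1_\xi}\le C\|\Lambda^{1/2}\phi\|$ and $\|\phi'\|_{H^{-1}_\xi}+|\xi|\|\phi\|_{H_\xi^{-1}}\le C\|\Lambda^{1/2}\phi\|$. Multiplication by $A_j-A_j^*$ has norm $O(\eps)$ on $H^1_\xi$. So replacing $A_j$ by $A_j^*$ in $\ip{\cL_\xi^*\phi,J\phi}$ costs $C\eps\|\Lambda^{1/2}\phi\|^2$. The nonlocal term is at most $C\|\Lambda^{1/2}L^\top\phi\|\,\|\Lambda^{1/2}\phi\|$. By Lemma \ref{alg},
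\[
\re\ip{J\cL_\xi^*\phi,\phi}\le-c\|\Lambda^{1/2}\phi\|^2+C\|\Lambda^{1/2}L^\top\phi\|^2 .
\]
The last two terms in \eqref{comm} have $L^2$ norm at most $C\eps([\phi_1]+[\phi_2]+[\Lambda y])$. Together with \eqref{Ly} and Proposition \ref{key}, this proves \eqref{diss}.

In \eqref{bil}, the terms containing $J$ are bounded by $C\|T_jh\|\,\|\Lambda^{1/2}\phi_j\|$. By \eqref{Lam}, each $\omega HT_jh$ is a sum of terms of two kinds. The first kind is $O(|\xi||h|)$, and is handled by $|\xi|\|\phi\|\le C\|\Lambda^{1/2}\phi\|$. The second is $Gv'$, where $v$ is $h$ or $\cK h'$, $|G|\le C$ and $|G'|\le C\varrho$. For these,
\[
|\ip{Gv',\phi}|\le|\ip{(Gv)',\phi}|+|\ip{G'v,\phi}|\le C\|h\|_{H^1}\big(\|\Lambda^{1/2}\phi\|+[\phi]\big).\qedhere
\]
\end{proof}

\section{Solution operator estimates}\label{s:sol}

In Sections \ref{s:sol}--\ref{s:nl} we make the assumptions of Theorem \ref{main}. The notation $\lesssim$ allows constants that depend on the shock, and $c$ may decrease from line to line. Let $\cS(t)=e^{t\cL}$, let $\hat f$ be the Fourier transform in $\tx$, and define
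\[
\|f\|_Y=\int\|\hat f(\cdot,\xi)\|_{H^1(\R)}\,d\xi,\qquad
\|f\|_{Z_a}=\|f\|_{L^1_{x_1}L^a_{\tx}}+\|f\|_{L^2_{x_1}L^a_{\tx}}\quad(a=1,2).
\]
Since $s-2>\frac{d-1}2$,
\begin{equation}\label{Y}
\|f\|_{L^\infty}+\|f\|_{L^2_{x_1}L^\infty_{\tx}}\lesssim\|f\|_Y\le\int\|\hat f\|_{H^1_\xi}\,d\xi\lesssim\|f\|_{H^{s-1}} .
\end{equation}

\begin{proposition}\label{sol}
There is $\theta>0$ such that, for $1\le j\le d$,
\begin{align}
\|\cS(t)f\|_{L^2}+(1+t)^{\frac{d-1}4}\|\cS(t)f\|_Y&\lesssim(1+t)^{-\frac{d-1}4}\|f\|_{L^1\cap H^s},\label{S0}\\
\|\cS(t)\partial_jf\|_{L^2}&\lesssim e^{-\theta t}\|f\|_{H^1}+(1+t)^{-\frac{d+1}4}\|f\|_{Z_1},\label{S1}\\
\|\cS(t)\partial_jf\|_Y&\lesssim e^{-\theta t}\|f\|_{H^s}+\min\Big\{\frac{\|f\|_{Z_1}}{(1+t)^{d/2}},\frac{\|f\|_{Z_2}}{(1+t)^{(d+1)/4}}\Big\}.\label{S2}
\end{align}
\end{proposition}

The main step is the following bound, in which
\[
\cG(\xi,t)=\big(|\xi|^2(1+t)\big)^{-1/8}e^{-c|\xi|^2t}.
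\]

\begin{proposition}[Low-frequency bounds]\label{low}
For $0<|\xi|\le1$, $\|h\|_{H^2}\le1$ and $w(t)=e^{t\cL_\xi^*}h$,
\[
\|w(t)\|_{L^\infty}\lesssim\cG(\xi,t),\qquad
\|w'(t)\|_{L^\infty+L^2}+|\xi|\|w(t)\|_{L^\infty}\lesssim(1+t)^{-1/2}\cG(\xi,t).
\]
\end{proposition}

After decreasing $c$, any positive power of $|\xi|^2(1+t)$ can be absorbed in the exponential. It therefore suffices to prove the first bound and
\begin{equation}\label{goal}
\|w'(t)\|_{L^\infty+L^2}\lesssim(1+t)^{-1/2}e^{-c|\xi|^2t}.
\end{equation}

\subsection{Low-frequency estimates for systems}
Let $n\ge2$. By Lemma \ref{alg}, Section \ref{s:adj} applies. The space $H^3$ is a core for $\cL_\xi^*$ acting on $H^1$. So \eqref{diss}, and the estimates derived from it below, extend to the domain of that operator.

\emph{Step 1: decay of the time derivative.} Let $v(t)=e^{t\cL_\xi^*}v_0$. Since $D(v)\ge\mu_\xi\|v\|_V^2$, \eqref{diss} gives
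\begin{equation}\label{a}
\|v(t)\|_V\lesssim e^{-c|\xi|^2t}\|v_0\|_V .
\end{equation}
The function $\dot v=\cL_\xi^*v$ solves the same equation. Since $|k|^2=\Lambda(k)(1+|k|^2)$,
\[
\|\dot v\|_V^2=\|\Lambda^{1/2}\dot v\|^2+\|\Lambda^{1/2}\dot v\|_V^2\le D(v)+D(\dot v).
\]
Hence $\cE(v)+(1+\delta_1t)\cE(\dot v)$ is nonincreasing for small $\delta_1>0$. (The energy of the time derivative is used in a similar way in \cite{HX}.) Applying this on $[0,t/2]$, and \eqref{a} on $[t/2,t]$, we get
\begin{equation}\label{b}
\|\cL_\xi^*v(t)\|_V\lesssim(1+t)^{-1/2}e^{-c|\xi|^2t}\big(\|v_0\|_V+\|\cL_\xi^*v_0\|_V\big).
\end{equation}

\emph{Step 2: a gain for $H^1$ data.} For $0<\lambda\le1$ let $v_0=(\lambda-\cL_\xi^*)^{-1}h$, which exists in $H^1$ by \eqref{a}. By \eqref{diss} and \eqref{bil},
\[
\lambda\cE(v_0)+cD(v_0)\le\re\cE(h,v_0)\lesssim D(v_0)^{1/2}.
\]
Thus $\|v_0\|_V\lesssim\lambda^{-1/2}$, and $\cL_\xi^*v_0=\lambda v_0-h$ obeys the same bound. Now $w=\lambda v-\cL_\xi^*v$. So \eqref{a} and \eqref{b}, together with $\|v\|\le|\xi|^{-1}\|v\|_V$ and $\|\cL_\xi^*v\|\lesssim\|v\|_V$, give
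\[
\|w(t)\|_V\lesssim\frac{\lambda+(1+t)^{-1/2}}{\lambda^{1/2}}\,e^{-c|\xi|^2t},\qquad
\|w(t)\|\lesssim\frac{\lambda|\xi|^{-1}+1}{\lambda^{1/2}}\,e^{-c|\xi|^2t}.
\]
Choosing $\lambda=(1+t)^{-1/2}$ in the first and $\lambda=|\xi|$ in the second,
\begin{equation}\label{c}
\|w(t)\|_V\lesssim(1+t)^{-1/4}e^{-c|\xi|^2t},\qquad\|w(t)\|\lesssim|\xi|^{-1/2}e^{-c|\xi|^2t}.
\end{equation}
Since $\|w\|_{L^\infty}^2\le2\|w\|\|w'\|$, the first bound of the proposition follows. Also, \eqref{b} gives $\|\cL_\xi^*w(t/2)\|_V\lesssim(1+t)^{-1/2}$. Applying \eqref{b} again from time $t/2$, and using \eqref{c}, we obtain
\begin{equation}\label{d}
\|\cL_\xi^*w(t)\|_V\lesssim(1+t)^{-3/4}e^{-c|\xi|^2t}.
\end{equation}

\emph{Step 3: the derivative.} By \eqref{diss}, $D(w)\lesssim\|w\|_V\|\cL_\xi^*w\|_V$. On $|x|\le1$ we use $\|w'\|^2_{L^2(-1,1)}\lesssim[w']^2\le D(w)$. On $|x|\ge1$ the matrix $A_1$ has a bounded inverse, so
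\[
|w'|\lesssim|\cL_\xi^*w|+|\xi||w|+|\Lambda w| .
\]
The three terms on the right satisfy
\[
\|\cL_\xi^*w\|_{L^\infty}^2\lesssim\|w\|_V\|\cL_\xi^*w\|_V,\qquad
|\xi|^2\|w\|^2_{L^\infty}\lesssim|\xi|\|w\|_V^2,\qquad
\|\Lambda w\|^2_{L^\infty}\lesssim\|\Lambda w\|^2_{H^1_\xi}\le D(w).
\]
Therefore
\[
\|w'\|_{L^\infty+L^2}^2\lesssim\|w\|_V\big(\|\cL_\xi^*w\|_V+|\xi|\|w\|_V\big),
\]
and \eqref{goal} follows from \eqref{c} and \eqref{d}.\qed

\subsection{Low-frequency estimates for scalar equations}
Let $n=1$. Then $b:=LB\ge b_0>0$ and $A_1'\le-c_0\varrho$, with $b_0,c_0$ independent of the shock. By density we may take $h\in H^3$, so that the functions below are $C^1$ and vanish as $|x|\to\infty$. The operator
\[
\cT\phi=A_1\phi'+b\int K_\xi(x-x')\big(\phi(x')-\phi(x)\big)\,dx'
\]
is nonpositive at a maximum of a real function $\phi$. By \eqref{carre},
\begin{equation}\label{w2}
(\partial_t-\cT)|w|^2=-b\Gamma(w)-2\mu_\xi b|w|^2 .
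\end{equation}
Hence $|w|\lesssim e^{-\mu_\xi b_0t}$, which gives the first bound.

Let $v=w'$. Since $\int K_\xi'=0$ and $|K_\xi'|=\ip\xi K_\xi$, the Cauchy--Schwarz inequality gives $|K_\xi'*\phi|\le\Gamma(\phi)^{1/2}$. Using \eqref{Lam} and the identity $\ip\xi^{-2}v=(\ip\xi^{-2}-\cK)v+K_\xi'*w$, we deduce
\begin{equation}\label{Gam}
|\Lambda w|\le|\xi||w|+\Gamma(v)^{1/2},\qquad|v|^2\le C\big(\Gamma(v)+\Gamma(w)\big).
\end{equation}
Now $v_t=\cL_\xi^*v+A_1'v+i(A^\xi)'w-b'\Lambda w$. For small $\eps$, Young's inequality and \eqref{Gam} yield
\[
(\partial_t-\cT)|v|^2\le-\tfrac12b\Gamma(v)-2\mu_\xi b|v|^2+\varrho\big(C|\xi|^2|w|^2-c_0|v|^2\big).
\]
Put $\Theta=e^{\mu_\xi b_0t}\big((1+\delta_1t)|v|^2+|w|^2\big)$. For small $\delta_1$, \eqref{w2} and \eqref{Gam} give
\[
(\partial_t-\cT)\Theta\le-\mu_\xi b_0\Theta+e^{\mu_\xi b_0t}(1+\delta_1t)\varrho\big(C|\xi|^2|w|^2-c_0|v|^2\big).
\]
Suppose the maximum of $\Theta$ on $\R\times[0,T]$ is positive and is attained at a time $t>0$. There the left side is nonnegative, so $c_0|v|^2\le C|\xi|^2|w|^2$, and
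\[
\Theta\lesssim\big(1+|\xi|^2(1+t)\big)e^{-\mu_\xi b_0t}\lesssim1 .
\]
At $t=0$ we have $\Theta\le\|h\|_{W^{1,\infty}}^2\lesssim1$. So $\Theta\lesssim1$ everywhere, which proves \eqref{goal}.\qed

\subsection{Proof of Proposition \ref{sol}}
Let $\partial_j$ mean $i\xi_j$ for $j\ge2$. By duality, Proposition \ref{low} says that for $0<|\xi|\le1$,
\[
\|e^{t\cL_\xi}f\|_{H^{-2}}\lesssim\cG\|f\|_{L^1},\qquad
\|e^{t\cL_\xi}\partial_jf\|_{H^{-2}}\lesssim(1+t)^{-1/2}\cG\|f\|_{L^1\cap L^2}.
\]
Insert these in the damping estimate \eqref{damplin}, whose proof is independent of this section. Taking $c<\theta$, we get for $m=0,1$ and $\xi\neq0$
\begin{align*}
\|e^{t\cL_\xi}f\|_{H^m_\xi}&\lesssim e^{-\theta t}\|f\|_{H^m_\xi}+1_{|\xi|\le1}\,\cG\|f\|_{L^1},\\
\|e^{t\cL_\xi}\partial_jf\|_{H^m_\xi}&\lesssim e^{-\theta t}\|\partial_jf\|_{H^m_\xi}+1_{|\xi|\le1}(1+t)^{-1/2}\cG\|f\|_{L^1\cap L^2}.
\end{align*}
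Since $|\xi|^{-1/2}$ is locally integrable in $\R^{d-1}$,
\[
\|\cG\|_{L^1(|\xi|\le1)}\lesssim(1+t)^{-\frac{d-1}2},\qquad\|\cG\|_{L^2(|\xi|\le1)}\lesssim(1+t)^{-\frac{d-1}4}.
\]
For $f$ on $\R^d$ we have $\|\hat f(\cdot,\xi)\|_{L^1}\lesssim\|f\|_{L^1}$. The function $\xi\mapsto\|\hat f(\cdot,\xi)\|_{L^1\cap L^2}$ is bounded in $L^\infty$ by $C\|f\|_{Z_1}$ and, by Minkowski's inequality, in $L^2$ by $C\|f\|_{Z_2}$. Take the $L^2_\xi$ norm when $m=0$ and the $L^1_\xi$ norm when $m=1$, and use \eqref{Y}. This gives \eqref{S0}--\eqref{S2}.\qed

\section{Nonlinear damping estimate}\label{s:damp}

The following is a variant of \cite[Proposition 5.1]{N}.

\begin{proposition}\label{damp}
Let $\eps$ be small. There is $\theta>0$ such that, if $U+u$ solves \eqref{nonlocal} and $u\in C([0,T];H^s)$ has small norm, then
\begin{equation}\label{dampnl}
\|u(t)\|_{H^s}^2\lesssim e^{-2\theta t}\|u(0)\|_{H^s}^2+\int_0^te^{-2\theta(t-\tau)}\|u(\tau)\|_{L^2}^2\,d\tau .
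\end{equation}
Likewise, $v(t)=e^{t\cL_\xi}f$ satisfies, for $m=0,1$,
\begin{equation}\label{damplin}
\|v(t)\|_{H^m_\xi}^2\lesssim e^{-2\theta t}\|f\|_{H^m_\xi}^2+1_{|\xi|\le1}\int_0^te^{-2\theta(t-\tau)}\|v(\tau)\|_{H^{-2}(\R)}^2\,d\tau .
\end{equation}
\end{proposition}

\begin{proof}
The constants in this proof do not depend on the shock. Let $\eta=\eps+\|u\|_{H^s}$ and $B^*=dg(u_*)=\kappa(u_*)^{-1}L^\top$. The equation for $u$ is
\begin{gather*}
u_t+\sum_jdf_j(U+u)u_{x_j}+LB^*\Lambda u=R,\\
R=-\big(df_1(U+u)-A_1\big)U'-L\Lambda\big(g(U+u)-g(U)-B^*u\big).
\end{gather*}
Since $s>\frac d2+1$, the Moser product and commutator estimates and Lemma \ref{profile} show that, for $|\alpha|\le s$, the function $u_\alpha=\partial^\alpha u$ solves the same equation with a right side of $L^2$ norm at most $C\eta\|u\|_{H^s}$. The coefficients $df_j(U+u)$ and $A_0(U+u)$ differ from $A_j^*$ and $I$ by $O(\eta)$, and their first derivatives in $x$ and $t$ are $O(\eta)$. Integration by parts, justified by mollification, gives
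\[
\frac d{dt}\ip{A_0(U+u)u_\alpha,u_\alpha}\le-c\|\Lambda^{1/2}L^\top u_\alpha\|_{L^2}^2+C\eta\|u\|_{H^s}^2 .
\]
Since $J$ maps $L^2$ to $H^1$, Lemma \ref{alg} gives, as in Proposition \ref{full},
\[
-\frac d{dt}\ip{Ju_\alpha,u_\alpha}\le-c\|\Lambda^{1/2}u_\alpha\|_{L^2}^2+C\|\Lambda^{1/2}L^\top u_\alpha\|_{L^2}^2+C\eta\|u\|_{H^s}^2 .
\]
For small $\delta$, the functional $\mathcal F=\sum_{|\alpha|\le s}\ip{(A_0(U+u)-\delta J)u_\alpha,u_\alpha}$ is therefore equivalent to $\|u\|_{H^s}^2$, and
\[
\mathcal F'+c\|\Lambda^{1/2}u\|_{H^s}^2\le C\eta\|u\|_{H^s}^2 .
\]
We have $\Lambda(k)\ge\frac12$ for $|k|\ge1$. So for small $\eta$,
\[
\mathcal F'+2\theta\mathcal F\le C\|1_{|D|\le1}u\|_{L^2}^2,
\]
and \eqref{dampnl} follows.

For \eqref{damplin}, repeat the computation for the linear equation at fixed $\xi$, with $\eta=\eps$ and $|\alpha|\le m$. The remaining low-frequency term is bounded by $C\|v\|^2_{H^{-2}(\R)}$, and it vanishes if $|\xi|>1$.
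\end{proof}

\section{Nonlinear analysis}\label{s:nl}

Let $u=\tilde u-U$, and let $R_j$ and $R_g$ be the quadratic Taylor remainders of $f_j$ and $g$ at $U$. Since $\Lambda=-\Delta\cK$,
\begin{equation}\label{duh}
u(t)=\cS(t)u(0)+\int_0^t\cS(t-\tau)\sum_j\partial_jN_j(\tau)\,d\tau,\qquad N_j=-R_j+L\partial_j\cK R_g .
\end{equation}
The operator $\partial_j\cK$ is convolution with an integrable kernel on $\R^d$. So H\"older's inequality, the Sobolev inequality in $x_1$, and \eqref{Y} give, for bounded $\|u\|_{H^s}$,
\begin{equation}\label{N}
\|N_j\|_{H^s}+\|N_j\|_{Z_1}\lesssim\|u\|_{H^s}^2,\qquad\|N_j\|_{Z_2}\lesssim\|u\|_{L^2}\|u\|_Y .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Equation \eqref{nonlocal} is symmetrizable hyperbolic up to a term of order zero. By the usual local theory \cite{Kato}, a unique solution $u\in C([0,T];H^s)$ exists, and it can be continued as long as its $H^s$ norm stays small. The function
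\[
\zeta(t)=\sup_{\tau\le t}\Big((1+\tau)^{\frac{d-1}4}\|u(\tau)\|_{H^s}+(1+\tau)^{\frac{d-1}2}\|u(\tau)\|_Y\Big)
\]
is continuous. We claim that, while it is small,
\begin{equation}\label{claim}
\zeta(t)\lesssim E_0+\zeta(t)^2 .
\end{equation}
We shall use the bounds, valid for $d\ge2$,
\[
\int_0^t(1+\tau)^{-\frac{d-1}2}d\tau\lesssim(1+t)^{\frac12},\qquad\int_0^t(1+\tau)^{-\frac{d+1}4}d\tau\lesssim(1+t)^{\frac14}.
\]
By \eqref{S0}, \eqref{S1} and \eqref{N}, splitting the integral at $t/2$,
\begin{align*}
\|u(t)\|_{L^2}&\lesssim E_0(1+t)^{-\frac{d-1}4}+\zeta^2\int_0^t(1+t-\tau)^{-\frac{d+1}4}(1+\tau)^{-\frac{d-1}2}d\tau\\
&\lesssim(E_0+\zeta^2)(1+t)^{-\frac{d-1}4}.
\end{align*}
By \eqref{dampnl} the same bound holds for $\|u(t)\|_{H^s}$.

For the $Y$ norm we apply \eqref{S2} with $Z_1$ on $[0,t/2]$ and with $Z_2$ on $[t/2,t]$. The second choice avoids a logarithm when $d=2$. We get
\begin{align*}
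\|u(t)\|_Y\lesssim{}&E_0(1+t)^{-\frac{d-1}2}+\zeta^2\int_0^te^{-\theta(t-\tau)}(1+\tau)^{-\frac{d-1}2}d\tau\\
&+\zeta^2\int_0^{t/2}(1+t-\tau)^{-\frac d2}(1+\tau)^{-\frac{d-1}2}d\tau\\
&+\zeta^2\int_{t/2}^t(1+t-\tau)^{-\frac{d+1}4}(1+\tau)^{-\frac{3(d-1)}4}d\tau .
\end{align*}
Each integral is $O\big((1+t)^{-\frac{d-1}2}\big)$, so \eqref{claim} holds. For small $E_0$, continuity gives $\zeta\lesssim E_0$ and global existence. The $L^\ell$ bounds for $u$ follow from \eqref{Y} by interpolation.

Finally, $\tilde q-Q=-\nabla\cK(Bu+R_g)$. We have $\|Bu+R_g\|_{H^s}\lesssim\|u\|_{H^s}$ and $\|Bu+R_g\|_Y\lesssim\|u\|_Y+\|u\|_{H^s}^2$. The symbols of $\nabla\cK$ and $\nabla^2\cK$ are bounded, so these operators are bounded on $H^s$ and on $Y$. This gives the bounds for $\tilde q$.
\end{proof}

\begin{remark}\label{linearize}
Let $u^\eta$ be the perturbation with data $\eta f$, where $f\in L^1\cap H^s$. For any $p$, the local theory gives $u^\eta=O(\eta)$ in $H^s$ on bounded time intervals. By \eqref{duh}, $u^\eta(t)/\eta\to\cS(t)f$ in $H^{s-1}$ as $\eta\to0$. So any bound $\|u(t)\|_{L^\ell}\le C(t)E_0$ that holds for all small data also holds for $\cS(t)$.
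\end{remark}

\begin{remark}[Optimality]\label{sharp}
Take $n=1$, $L=1$, $g(u)=u$, and $f_j=0$ for $j\ge2$. Then $v=e^{t\cL_\xi}\varrho$ solves $v_t+(A_1v)'+v=K_\xi*v$. This equation preserves positivity, $K_\xi\le K_0$, and $\varrho=|U'|$ is stationary when $\xi=0$. Hence
\[
0\le v\le\varrho,\qquad\int v\,dx_1=e^{-\mu_\xi t}\int\varrho\,dx_1 .
\]
So there is $R$ such that $\int_{-R}^Rv\,dx_1\ge c$ whenever $|\xi|^2t\le1$. Let $f=\varrho(x_1)e^{-|\tx|^2}$. By Plancherel's theorem in $\tx$, the integral of $\cS(t)f$ against $1_{|x_1|\le R}\,e^{-|\tx|^2/t}$ is at least $c$ for $t\ge1$. H\"older's inequality then gives $\|\cS(t)f\|_{L^\ell}\ge c\,t^{-\frac{d-1}2(1-1/\ell)}$. By Remark \ref{linearize}, none of the exponents for $\tilde u$ in Theorem \ref{main} can be improved.
\end{remark}

\section{Unstable intermediate shocks}\label{s:unst}

Let $d=2$, $u=(v,w)\in\R\times\R^4$ and $u_*=0$. Define symmetric matrices by
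\[
C_1w=(2w_3,w_4,2w_1,w_2),\qquad C_2w=(2w_4,-w_3,-w_2,2w_1).
\]
Let $O(v)$ be the rotation of the $(w_1,w_3)$ plane given by
\[
(w_1,w_3)\mapsto(w_1\cos v-w_3\sin v,\ w_1\sin v+w_3\cos v).
\]
We take $L=(1,1,1,0,0)^\top$, $g(u)=L\cdot u$, and $f_j=\nabla_u\psi_j$, where
\[
\psi_1=\tfrac16v^3+\tfrac12w\cdot O(v)C_1O(v)^\top w,\qquad\psi_2=\tfrac12w\cdot O(v)C_2O(v)^\top w .
\]
Then (A1) holds with $A_0=I$. For $|k|=1$ the eigenvalues of $A^*(k)$ are $0$, $\pm2$, $\pm1$, with eigenvectors
\[
(1,0,0,0,0),\qquad(0,1,0,\pm k_1,\pm k_2),\qquad(0,0,1,\mp k_2,\pm k_1).
\]
Each has inner product $1$ with $L$, so (A2) holds. Since $\lambda_3(v,0)=v$, condition (S) holds for $p=3$. For small $a>0$, the states $u_\pm=(\mp a,0)$ form a stationary Lax $3$-shock.

(Adding $w_1^3$ to $\psi_1$ makes the extreme families genuinely nonlinear. This gives a system with $n\ge2$ to which Theorem \ref{main} applies.)

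As in \cite{FS2}, we look at frequencies where a transverse mode is glancing. The rotation $O(v)$ couples that mode to an evanescent one, and this moves a zero of the Lopatinski determinant off the imaginary axis.

\subsection{The Lopatinski determinant}
Write $A_j^\pm=df_j(u_\pm)$. For $\re\lambda>0$ let $\nu_1=(1+\lambda^2/4)^{1/2}$ and $\nu_2=(1+\lambda^2)^{1/2}$, with positive real parts. Put
\[
Z_{(1)}^\pm=(\pm2\nu_1,-i,\lambda,0),\qquad Z_{(2)}^\pm=(2i,\pm\nu_2,0,\lambda),\qquad r_j^\pm=\big(0,O(\mp a)C_1^{-1}Z_{(j)}^\pm\big).
\]
Direct substitution shows that $(\lambda\mp\nu_jA_1^\pm+iA_2^\pm)r_j^\pm=0$. The Lopatinski determinant is
\[
\Delta(\lambda)=\det\big(A_1^+r_1^+,\ A_1^+r_2^+,\ -A_1^-r_1^-,\ -A_1^-r_2^-,\ \lambda[u]+i[f_2]\big).
\]

\begin{lemma}\label{lop}
For small $a>0$, $\Delta$ has an isolated zero $\lambda_0=i+O(a^2)$ with $\re\lambda_0>0$.
\end{lemma}

\begin{proof}
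The last column is $(-2a\lambda,0)$, and $A_1^\pm r_j^\pm=(0,O(\mp a)Z_{(j)}^\pm)$. So $\Delta(\lambda)=0$ exactly when $O(-a)Z^+=O(a)Z^-$ has a nontrivial solution of the form
\[
Z^\pm=(\alpha_1\pm\beta_1)Z_{(1)}^\pm+(\alpha_2\pm\beta_2)Z_{(2)}^\pm .
\]
Put $\tau=2\tan a$. The four components of this equation are
\[
2\nu_1\alpha_1+2i\beta_2=-\tfrac\tau2\lambda\alpha_1,\qquad\nu_2\alpha_2=i\beta_1,\qquad\lambda\beta_1=\tau(\nu_1\beta_1+i\alpha_2),\qquad\beta_2=0 .
\]
The first and last give $\alpha_1=\beta_2=0$. The other two have a nontrivial solution exactly when
\begin{equation}\label{disp}
\nu_2(\lambda-\tau\nu_1)+\tau=0 .
\end{equation}
This fails for large real $\lambda$, so the zeros of $\Delta$ are isolated.

Now regard $\nu_2$ as the unknown, with $\lambda=i(1-\nu_2^2)^{1/2}$ and $\nu_1=\frac12(3+\nu_2^2)^{1/2}$. The implicit function theorem solves \eqref{disp} near $\nu_2=\tau=0$, and gives
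\[
\nu_2=i\tau+\tfrac{\sqrt3}2\tau^2+O(\tau^3),\qquad\lambda=i+\tfrac i2\tau^2+\tfrac{\sqrt3}2\tau^3+O(\tau^4).
\]
For small $\tau>0$, all of $\lambda$, $\nu_1$, $\nu_2$ have positive real part. So the branches are the correct ones.
\end{proof}

\subsection{From the shock to the profile}
For viscous shocks, a zero of $\Delta$ in $\re\lambda>0$ implies instability by a theorem of Zumbrun and Serre \cite{ZS}. We prove the corresponding fact here by a Lyapunov--Schmidt reduction, which avoids the singular eigenvalue ODE. Let
\[
\varpi=\cosh\eta x,\qquad X^j=\{u:\varpi u\in H^j(\R)\},
\]
where $\eta>0$ is smaller than the decay rate of the profile. Put $m=s+1$ and $X^m_0=\{h\in X^m:\int h=0\}$. At $\xi=0$,
\[
-\cL_0u=\big(A_1u-L\cK(Bu)'\big)',\qquad\cL_0U'=0 .
\]

\begin{lemma}\label{inv}
If $a$ is small and then $\eta$ is small, $-\cL_0$ has a bounded right inverse $\mathcal R:X_0^m\to X^m$.
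\end{lemma}

\begin{proof}
Let $\alpha(x)=F_z(z(x),\pi)$, in the notation of Lemma \ref{profile}. Then $\alpha'\le-c\varrho$. Also $\alpha$ changes sign, and by \eqref{gamma} it does so at $x=0$.

We first show that $\alpha\partial_x+\Lambda$ is invertible on $X^{m+1}$. By \eqref{pos},
\[
\re\ip{\alpha\Phi'+\Lambda\Phi,\varpi^2\Phi}\ge\int\Big(\tfrac12|\alpha'|+\eta|\alpha\tanh\eta x|-C\eta^2\Big)|\varpi\Phi|^2 .
\]
For $|x|\ge R\geq1$ and $\eta R\le1$, the second term in the bracket is at least $\frac12\eta^2R\min|\alpha(\pm1)|$. For $|x|\le R$, the first is bounded below. Choosing $R$ large and then $\eta$ small makes the bracket at least $\eta^2$. The semigroup generated by $-(\alpha\partial_x+\Lambda)$ on $X^0$ thus decays exponentially, and the operator is invertible on $X^0$.

Since $\alpha$ and its derivatives are $O(a)$, the differentiated energy estimate shows in the same way that $\alpha\partial_x+1$ is invertible on $X^j$ for $j\le m+1$. If $\alpha\Phi'+\Lambda\Phi=G$, then $\Phi=(\alpha\partial_x+1)^{-1}(G+\cK\Phi)$, and $\cK$ maps $X^j$ to $X^{j+2}$. Invertibility on $X^{m+1}$ follows by iteration.

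Given $h\in X_0^m$, let $Z=\int_{-\infty}^xh\in X^{m+1}$. Since \eqref{border} is invertible, the algebraic system
\[
A_1u+Lq=Z,\qquad Bu=y
\]
determines $(u,q)$ from $(Z,y)$. By \eqref{gamma}, $q=b(x)\cdot Z-\alpha y$ for a vector $b(x)$ with bounded derivatives up to order $m+1$. Solve $\alpha\Phi'+\Lambda\Phi=b\cdot Z$, and take $y=\Phi'\in X^m$. Then $q=\Lambda\Phi=-\cK y'$. Hence $u\in X^m$ and $-\cL_0u=Z'=h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unst}]
(i) Fix $a$, and let $\lambda$ range over a small disc around $\lambda_0$ in $\re\lambda>0$. Put $T=\xi\lambda-\cL_\xi$ for small $\xi\ge0$. The function $e^{\xi\mu x}e$ is annihilated by the limit of $T$ at $\pm\infty$ if
\[
\Big(\lambda+\mu A_1^\pm+iA_2^\pm+\frac{\xi(1-\mu^2)}{1+\xi^2(1-\mu^2)}LL^\top\Big)e=0 .
\]
At $\xi=0$ the roots $\mu$ are $\nu_1,-\nu_1,\nu_2,-\nu_2$ and $\pm\lambda/a$, and they are distinct. So $(\mp\nu_j,r_j^\pm)$ continue to solutions $(\mu_j^\pm,r_j^\pm)(\lambda,\xi)$ that are holomorphic in $\lambda$ and continuous in $\xi$.

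Let $\chi_\pm$ be smooth, with $\chi_++\chi_-=1$ and $\chi_\pm=1$ for $\pm x\ge1$. Let $e_1,\dots,e_4$ be the functions $\chi_\pm e^{\xi\mu_j^\pm x}r_j^\pm$, ordered as in $\Delta$, and let $e_5=U'/\xi$.

Each $Te_i$ belongs to $X^m$, is holomorphic in $\lambda$, and is continuous in $\xi$ up to $\xi=0$. For $i\le4$, this holds because $Te_i$ consists of commutators with $\chi_\pm$ and of terms containing $A_j-A_j^\pm$, all exponentially localized. For $i=5$, it holds because $Te_5=(\lambda+iA_2)U'+O(\xi)$. At $\xi=0$, the integrals $\int Te_i\,dx$ are exactly the five columns of $\Delta$.

We look for a solution of $T\varphi=0$ in the form
\[
\varphi=\sum_ic_ie_i+\mathcal Rh,\qquad h\in X_0^m .
\]
The operator $T+\cL_0$ has norm $O(\xi)$ on $X^m$, so the equation reads
\[
\sum_ic_iTe_i+h+O(\xi)h=0 .
\]
Apply the projection $G\mapsto G-\chi_+'\int G$ onto $X_0^m$. The projected equation determines $h$ as a linear function of $c=(c_i)$, uniformly bounded and holomorphic in $\lambda$. What remains is the condition that the integral vanish. This is a $5\times5$ system for $c$, whose determinant is holomorphic in $\lambda$ and tends uniformly to $\Delta(\lambda)$ as $\xi\to0$. By Lemma \ref{lop} and Hurwitz's theorem, it has a zero $\lambda(\xi)\to\lambda_0$.

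The fifth column stays away from zero, so a null vector has $(c_1,\dots,c_4)\ne0$. For small $\xi$, no nontrivial combination of $e_1,\dots,e_4$ lies in $X^0$. Hence $\varphi\ne0$. Thus $\varphi\in L^1\cap H^{s+1}$ is an eigenfunction of $\cL_\xi$, with eigenvalue $\nu=\xi\lambda(\xi)$ and $\re\nu>0$.

(ii) Suppose such a bound holds. By Remark \ref{linearize}, $\|\cS(t)f\|_{L^2}\lesssim\|f\|_{L^1\cap H^s}$ for all $t$. Take $0\ne\chi\in C_c^\infty(\R)$, and for $R\ge1$ put
\[
f_R=\chi(x_2/R)\,e^{i\xi x_2}\varphi(x_1).
\]
The function $G_R=(\cL-\nu)f_R$ consists of the commutators of $\partial_2$ and $\cK$ with the cutoff. The kernel of $\cK$ has a finite first moment, so $\|G_R\|_{L^1\cap H^s}\lesssim1$ uniformly in $R$. From
\[
e^{\nu t}f_R=\cS(t)f_R-\int_0^te^{\nu t'}\cS(t-t')G_R\,dt'
\]
we get $R^{1/2}e^{t\re\nu}\lesssim R+e^{t\re\nu}$. Letting $t\to\infty$, and then $R\to\infty$, gives a contradiction.
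\end{proof}

\end{document}
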